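\documentclass[11pt,twoside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Set-up}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
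\newcommand{\cV}{\mathcal{V}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\coker}{\operatorname{coker}}

\title[A converse to the Zak--L'vovsky theorem]{A converse to the Zak--L'vovsky theorem via spinor bundles and extendability of Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the theorem of Zak and L'vovsky, a smooth variety $X\subset\PP^M$ with $H^0(N_X(-2))=0$ can be extended at most $\alpha(X)=h^0(N_X(-1))-M-1$ times. For canonical curves and $K3$ surfaces of genus at least $11$ and Clifford index at least $3$ the bound is attained, by work of Wahl, Arbarello--Bruno--Sernesi and Ciliberto--Dedieu--Sernesi. We prove a converse in every dimension. Let $X$ be arithmetically Gorenstein of dimension $n$ and codimension at least three, with property $N_3$ and with $K_X=\OO_X(a)$, where $n+a$ is even. We show that the obstruction module $T^2$ of the cone over $X$ vanishes in degrees $\le -2$, which is the higher dimensional form of Wahl's vanishing conjecture, and that $X$ is precisely $\alpha(X)$-extendable. The second statement holds more generally when $K_X(n)$ has a suitable square root. In particular, a Calabi--Yau manifold of even dimension $n\ge 4$ with property $N_3$ is $k$-extendable if and only if $h^1(T_X(-1))\ge k$. We deduce an irreducibility theorem for Hilbert schemes of Fano manifolds of odd dimension. The proof realizes the obstruction to integrating a ribbon as the difference of two eigenvalues of an operator on sections of a spinor bundle. The eigenvalues agree because the Clifford algebra of a generic quadric through a curve of even degree has no small modules.
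\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}\label{def:ext}
Let $X\subsetneq\PP^M$ be a smooth irreducible nondegenerate variety and let $k\ge1$. A \emph{$k$-extension} of $X$ is a variety $W\subset\PP^{M+k}$ of dimension $\dim X+k$ which is not a cone and whose scheme theoretic intersection with $\PP^M$ is $X$. If one exists, $X$ is \emph{$k$-extendable} (\emph{extendable} when $k=1$). If moreover $X$ has no $(k+1)$-extension, it is \emph{precisely $k$-extendable}. Precisely $0$-extendable means not extendable.
\end{definition}

The first order obstruction to extending $X$ is measured by the number
\[
\alpha(X)=h^0(N_X(-1))-M-1,
\]
where $N_X$ is the normal bundle of $X$ in $\PP^M$. The basic result is the following; see \cite{Lop23} for its history.

\begin{theorem}(\cite{Zak91}, \cite{Lvo92})\label{thm:ZL}
Suppose that $X$ is not a quadric and that $H^0(N_X(-2))=0$. Then $X$ is not $(\alpha(X)+1)$-extendable.
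\end{theorem}

Much work has gone into computing $\alpha(X)$, through Gaussian maps as in \cite{CLM93}, or through degenerations to ribbons as in \cite{BM24} for Calabi--Yau threefolds and in \cite{Muk26} for prime $K3$ surfaces. Such a computation only bounds the number of extensions from above. In \cite{CLM93} and \cite{Muk26}, both the sharpness of the bound and the irreducibility of the Hilbert schemes of prime Fano threefolds come from a comparison with the known examples of Fano and Iskovskikh. In higher dimension there is no such list, and one needs to know whether the extensions allowed by $\alpha(X)$ exist.

\smallskip

The number $\alpha(X)$ counts ribbons, that is, candidates for the first infinitesimal neighbourhood of $X$ in an extension (see \cite{Voi92}, \cite{CDS20}). The obstructions to integrating a ribbon to an extension lie in degrees $\le-2$ of the cotangent module $T^2$ of the cone over $X$. For a canonical curve $C$, Wahl \cite{Wah97} identified these pieces with the duals of the groups $H^1(\cI_C^2(j))$, $j\ge3$, and conjectured that they vanish when the Clifford index is at least $3$. Arbarello, Bruno and Sernesi \cite{ABS17} proved this in genus at least $11$. Ciliberto, Dedieu and Sernesi \cite{CDS20} deduced that canonical curves and $K3$ surfaces in this range are $\alpha$-extendable. A new proof of the passage from vanishing to extendability is given in \cite{ABL26}. Ribbons have also been integrated over certain curves of high degree \cite{CD24} and over canonically embedded divisors of large degree in a fixed variety \cite{Wah02}. The proof in \cite{ABS17} rests on special pencils of degree $g-2$, and so is tied to varieties with canonical curve sections.

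\smallskip

In this article we prove a converse to Theorem~\ref{thm:ZL} which allows any dimension and any Kodaira dimension. Recall that $X$ has \emph{property $N_3$} if it is projectively normal, its ideal is generated by quadrics, and the first and second syzygies of these quadrics are generated by linear ones. We write $H$ for the hyperplane class.

\begin{theorem}(see Theorem~\ref{thm:main})\label{thm:main intro}
Let $X\subset\PP^M$ be a smooth irreducible nondegenerate arithmetically Cohen--Macaulay variety of dimension $n\ge1$ and codimension at least $3$ with property $N_3$. Assume one of the following.
\begin{itemize}
\item[(A)] $K_X=aH$ with $n+a$ even.
\item[(B)] $n\ge2$ and $K_X+nH=2\Theta$ for a line bundle $\Theta$ with $H^i(\Theta(-i))=0$ for $0<i<n$.
\end{itemize}
Then $X$ is precisely $\alpha(X)$-extendable. If $\alpha(X)>0$, there is an $\alpha(X)$-extension of which all $1$-extensions are linear sections. In case {\rm(A)}, the module $T^2$ of the cone over $X$ vanishes in all degrees $\le-2$.
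\end{theorem}

For a curve, (A) says that $K_C=\OO_C(a)$ with $a$ odd, and the last assertion reads $H^1(\cI_C^2(j))=0$ for $j\ge a+2$ (Remark~\ref{rem:Wahl}). Wahl's conjecture concerns $a=1$. For Calabi--Yau manifolds we obtain:

\begin{theorem}(see Theorem~\ref{thm:CY})\label{thm:CY intro}
Let $X\subset\PP^M$ be a Calabi--Yau manifold of dimension $n\ge3$ with property $N_3$. Assume that $n$ is even or that $H$ is divisible by $2$ in $\Pic X$.
\begin{enumerate}
\item $X$ is $k$-extendable if and only if $h^1(T_X(-1))\ge k$. In that case it has a normal arithmetically Gorenstein $k$-extension $W$ with $K_W=\OO_W(-k)$.
\item If $n$ is even, then $H^2(T_X(-j))=0$ for all $j\ge2$.
\end{enumerate}
\end{theorem}

We know of no earlier result of this kind for Calabi--Yau manifolds of dimension greater than two. Property $N_3$ is compatible with extendability. For instance, by \cite{Gre84} it holds for the anticanonical embedding of $\PP^{n+1}$, and hence for its hyperplane sections.

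\smallskip

The two statements on Hilbert schemes that are checked genus by genus in \cite{CLM93} and \cite{Muk26} now have analogues in which no examples are needed.

\begin{corollary}(see Corollary~\ref{cor:cone})\label{cor:cone intro}
Let $\cH$ be a generically reduced component of the Hilbert scheme of $\PP^M$ whose general member $X$ satisfies the hypotheses of Theorem~\ref{thm:main intro}. Then the Hilbert scheme of $\PP^{M+1}$ is smooth of dimension $\dim\cH+M+1+\alpha(X)$ at the cone over a general $X$.
\end{corollary}

\begin{theorem}(see Theorem~\ref{thm:fano})\label{thm:fano intro}
Let $n\ge4$ be even and let $\cH$ be an irreducible component of the Hilbert scheme of $\PP^M$. Consider the anticanonically embedded Fano manifolds $Y\subset\PP^{M+1}$ of dimension $n+1$ with property $N_3$ and $h^{1,n-1}(Y)=0$. Those which have a smooth hyperplane section in $\cH$, if there are any, form an irreducible family.
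\end{theorem}

Thus such a Fano manifold is determined up to deformation by the family to which its anticanonical Calabi--Yau divisors belong.

\smallskip

Some parity condition is necessary in Theorem~\ref{thm:main intro}. An elliptic normal curve of degree $e\ge10$ has property $N_3$ and $\alpha=e$, and it is not extendable (see \cite[\S2]{CD24}). Two cases remain outside our method. It does not reach odd dimensional Calabi--Yau manifolds whose polarization is not divisible by $2$. It also needs $N_3$, whereas for canonical curves of genus at least $11$ the theorem of \cite{ABS17} needs only $N_2$.

\subsection{The main idea of the proof}\label{subsec:idea}

Let $E$ be the space of quadrics containing $X$. For $x\in X$ let $F_x\subset E$ be the subspace of those that are singular at $x$. The proof has four steps.

\begin{enumerate}
\item \emph{The obstruction as a family of linear forms} (see Lemmas~\ref{lem:T2}--\ref{lem:section}). The obstruction to integrating a ribbon is a family of linear forms $\sigma_x\colon F_x\to\CC$. It vanishes if the $\sigma_x$ are the restrictions of one linear form on $E$, and this can be tested on a curve section $C\subset\PP^r$.

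\item \emph{Reduction to two points} (see Lemma~\ref{lem:glue}). It is enough to show that $\sigma_x(q)=\sigma_y(q)$ for distinct $x,y\in C$ and $q\in F_x\cap F_y$. We take for $q$ the \emph{generic} such quadric, defined over the function field of $F_x\cap F_y$.

\item \emph{A twisted spinor bundle} (see Lemma~\ref{lem:dual} and Proposition~\ref{prop:linked}). The Clifford algebra $\Cl$ of $q$ defines a spinor bundle on $C$. We twist it by a square root of $K_C+H$, which is where parity enters, and call the result $\cE$. By Serre duality, the pairs $(\xi(x),\xi(y))$ with $\xi\in H^0(\cE)$ fill a subspace $\Lambda$ of half the dimension of the sum of the two fibres. We show that $\Lambda$ is the graph of an isomorphism between the fibres.

\item \emph{The obstruction as a pair of eigenvalues} (see Lemmas~\ref{lem:opA} and \ref{lem:opB}). The operator which multiplies the fibre at $x$ by $\sigma_x(q)$ and the fibre at $y$ by $\sigma_y(q)$ preserves $\Lambda$. Since $\Lambda$ is a graph, the two scalars are equal.
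\end{enumerate}

If $\Lambda$ were not a graph, its intersection with a fibre would be a small $\Cl$-module. This is ruled out by the following statement, applied to the projection of $C$ from $x$ and $y$.

\begin{theorem}(see Theorem~\ref{thm:clifford})\label{thm:clifford intro}
Let $F$ be a space of quadrics in $\PP^{m-1}$, $m\ge3$, whose common zero set is an irreducible curve of even degree. Let $\Cl$ be the Clifford algebra of the generic member of $F$, over the field $\CC(F)$. Then the dimension of every finite dimensional $\ZZ/2$-graded $\Cl$-module is divisible by $2^{m-1}$.
\end{theorem}

Step $(1)$ is a version of the method of lifting equations and syzygies used in \cite{Wah97} and \cite{CDS20}. The construction of spinor bundles from Clifford algebras is standard (see \cite{Ott88}, \cite{BEH87}, \cite{Add11}). The dimension count in step $(3)$ is in the spirit of Mumford's work on theta characteristics \cite{Mum71}, and the link between Clifford modules and the $K$-theory of quadrics goes back to Swan \cite{Swa85}.

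\medskip

\noindent\textbf{Conventions.} The ground field is $\CC$, and tensor products of vector spaces are taken over $\CC$. We use the same letter for a point of a projective space and for a nonzero vector above it. The polar form of a quadratic form $q$ is $\beta_q(x,y)=q(x+y)-q(x)-q(y)$. In its Clifford algebra, $x^2=q(x)$ and $xy+yx=\beta_q(x,y)$.

\section{Preliminaries on linear syzygies and integration of ribbons}\label{sec:prelim}

\begin{setup}\label{setup}
Let $X\subset\PP^M$ be smooth, irreducible, nondegenerate and arithmetically Cohen--Macaulay, of dimension $n\ge1$ and codimension at least $3$, with property $N_3$. Put $V=H^0(\OO_{\PP^M}(1))$ and $S=\Sym V$. Let $I$ be the ideal of $X$ and $A=S/I$. The minimal free resolution of $A$ begins with
\begin{equation}\label{eq:res}
R'\otimes S(-4)\to R\otimes S(-3)\to E\otimes S(-2)\to S,
\end{equation}
where $E=I_2$, $R=\ker(E\otimes V\to S_3)$ and $R'=\ker(R\otimes V\to E\otimes S_2)$. For $\rho=\sum q_i\otimes\ell_i\in R$, $c\in E^\vee$ and $x\in V^\vee$ we write
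\[
c(\rho)=\sum c(q_i)\ell_i\in V,\qquad \rho(x)=\sum\ell_i(x)q_i\in E .
\]
\end{setup}

For $x\in X$ put $F_x=\{q\in E:\beta_q(x,\cdot)=0\}$. Tensor the presentation of $I$ in \eqref{eq:res} with the residue field at $x$. Since $X$ is smooth, we find that $E/F_x$ is the conormal space at $x$ and that
\begin{equation}\label{eq:Fx}
F_x=\{\rho(x):\rho\in R\}.
\end{equation}

\begin{lemma}\label{lem:ext}
In Set-up~\ref{setup} the following hold.
\begin{enumerate}
\item If $c\in E^\vee$ and $c(\rho)=0$ for all $\rho\in R$, then $c=0$. Equivalently, $H^0(N_X(-2))=0$.
\item Let $\sigma\colon R\to S_j$ be linear, with $\sum m_k\sigma(\rho_k)=0$ for all $\sum\rho_k\otimes m_k\in R'$. If $j=0$, then $\sigma=0$. If $j=1$, there is $c\in E^\vee$ with $\sigma(\rho)=c(\rho)$ for all $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
As the codimension is at least $3$, we have $\Ext^1_S(A,S)=\Ext^2_S(A,S)=0$. So the dual of \eqref{eq:res} is exact at its two middle terms, and the assertions are this exactness in degrees $-2$ and $-3$. For the reformulation in $(1)$, recall that $H^0(N_X(j))=\Hom_S(I,A)_j$ by projective normality.
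\end{proof}

\begin{definition}\label{def:cocycle}
A \emph{cocycle} on $X$ is a linear map $\sigma\colon R\to V$ such that, for every $x\in X$, the value $\sigma(\rho)(x)$ depends only on $\rho(x)$. By \eqref{eq:Fx} it determines linear forms $\sigma_x\colon F_x\to\CC$ with
\[
\sigma(\rho)(x)=\sigma_x(\rho(x)).
\]
The cocycle is \emph{constant} if there is $c\in E^\vee$ with $\sigma(\rho)=c(\rho)$ for all $\rho\in R$.
\end{definition}

Let $Z\subset E\otimes S(-2)$ be the module of syzygies and $Z_0$ the submodule of Koszul syzygies. The obstruction module of the cone over $X$ is
\[
T^2=\coker\big(\Hom_S(E\otimes S(-2),A)\to\Hom_S(Z/Z_0,A)\big).
\]
The first part of the next lemma is well known (compare \cite{Wah87}).

\begin{lemma}\label{lem:T2}
We have $T^2_j=0$ for $j\le-3$. If every cocycle on $X$ is constant, then also $T^2_{-2}=0$.
\end{lemma}

\begin{proof}
A homomorphism $Z/Z_0\to A$ of degree $j$ is determined by its restriction $\sigma\colon R\to A_{j+3}$. This is zero for $j<-3$, and also for $j=-3$ by Lemma~\ref{lem:ext}$(2)$, since $A_1=S_1$.

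Let $j=-2$. Near a nonzero point $x$ of the cone, $I$ is generated by a regular sequence. Hence near $x$ the map $Z/Z_0\to E\otimes A(-2)$ is injective with locally free cokernel $I/I^2$. If $\rho(x)=0$, then $\rho$ is therefore zero in the fibre of $Z/Z_0$ at $x$, and $\sigma(\rho)(x)=0$. So $\sigma$ is a cocycle. Its class in $T^2$ is zero if it is constant.
\end{proof}

An element $v\in H^0(N_X(-1))=\Hom_S(I,A)_{-1}$ is a linear map $v\colon E\to V$ such that
\[
\partial_v\rho:=\sum\ell_i\,v(q_i)\in E\qquad\text{for all }\rho=\sum q_i\otimes\ell_i\in R.
\]
The \emph{ribbon} of $v$ is the subscheme $\Xt\subset\PP^{M+1}=\operatorname{Proj}S[t]$ defined by $t^2$ and the quadrics $q+tv(q)$, $q\in E$. These equations define the first order deformation of $A$ given by $v$, so there is an exact sequence
\begin{equation}\label{eq:ribbon}
0\to\OO_X(-1)\xrightarrow{\ t\ }\OO_{\Xt}\to\OO_X\to0 .
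\end{equation}
We define the \emph{obstruction} of $v$ to be the map $\sigma^v\colon R\to V$, $\sigma^v(\rho)=v(\partial_v\rho)$.

\begin{lemma}\label{lem:sigmav}
For every $x\in X$ there is $\tau_x\in V^\vee$ such that $v(q)(x)=\beta_q(x,\tau_x)$ for all $q\in E$. The map $\sigma^v$ is a cocycle, and
\[
\sigma^v_x(q)=v(q)(\tau_x)-q(\tau_x)\qquad\text{for }q\in F_x .
\]
\end{lemma}

\begin{proof}
If $q=\rho(x)$, then $v(q)(x)=(\partial_v\rho)(x)=0$. By \eqref{eq:Fx}, the linear form $q\mapsto v(q)(x)$ therefore vanishes on the kernel $F_x$ of $q\mapsto\beta_q(x,\cdot)$. This gives $\tau_x$.

For every $f\in E$, the value of $f+tv(f)$ at the point $(x-\varepsilon\tau_x,\,t=\varepsilon)$ is
\begin{equation}\label{eq:eps}
\varepsilon^2\big(f(\tau_x)-v(f)(\tau_x)\big).
\end{equation}
For $\rho=\sum q_i\otimes\ell_i\in R$ we have the identity
\[
\sum\ell_i\big(q_i+tv(q_i)\big)-t\big(\partial_v\rho+tv(\partial_v\rho)\big)=-t^2\sigma^v(\rho).
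\]
Evaluate it at that point and compare coefficients of $\varepsilon^2$. With $q=\rho(x)$ we get $q(\tau_x)-v(q)(\tau_x)=-\sigma^v(\rho)(x)$.
\end{proof}

If $\sigma^v$ is constant for every $v$, we write $\sigma^v(\rho)=c_v(\rho)$ with $c_v\in E^\vee$. By Lemma~\ref{lem:ext}$(1)$, $c_v$ is unique. Since $\sigma^v$ is a homogeneous quadratic function of $v$, so is $c_v$.

\begin{lemma}\label{lem:integrate}
Assume that $\sigma^v$ is constant for every $v\in H^0(N_X(-1))$.
\begin{enumerate}
\item Let $v_1,\dots,v_k\in H^0(N_X(-1))$ and put $\mathbf v=\sum t_iv_i$. The quadrics
\[
Q_q=q+\mathbf v(q)+c_{\mathbf v}(q)\in S[t_1,\dots,t_k],\qquad q\in E,
\]
define an arithmetically Cohen--Macaulay variety $W(v_1,\dots,v_k)\subset\PP^{M+k}$ of dimension $n+k$. The $t_i$ form a regular sequence on its coordinate ring, with quotient $A$.
\item Every variety $W\subset\PP^{M+1}$ of dimension $n+1$ with $W\cap\PP^M=X$ as schemes equals $W(v)$ for a unique $v$.
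\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$ We first show that $c_v(\partial_v\rho)=0$ for all $v$ and $\rho$. Let $\sum\rho_j\otimes m_j\in R'$, so that $\sum m_j\rho_j=0$ in $E\otimes S_2$. Applying $v$ gives $\sum m_j\partial_v\rho_j=0$ in $S_3$. Thus $\rho'=\sum\partial_v\rho_j\otimes m_j$ lies in $R$, and
\[
\partial_v\rho'=\sum m_j\sigma^v(\rho_j)=\sum m_jc_v(\rho_j)=0 .
\]
It follows that $\sum m_j\,c_v(\partial_v\rho_j)=c_v(\rho')=v(\partial_v\rho')=0$. By Lemma~\ref{lem:ext}$(2)$, the map $c_v\circ\partial_v\colon R\to\CC$ is zero.

Now for $\rho=\sum q_i\otimes\ell_i\in R$ we get
\[
\sum\ell_iQ_{q_i}-Q_{\partial_{\mathbf v}\rho}
=\big(\partial_{\mathbf v}\rho+c_{\mathbf v}(\rho)\big)-\big(\partial_{\mathbf v}\rho+\sigma^{\mathbf v}(\rho)+c_{\mathbf v}(\partial_{\mathbf v}\rho)\big)=0 .
\]
This is a syzygy among the $Q_q$ which reduces to $\rho$ modulo the $t_i$. As $R$ generates $Z$, every syzygy lifts. Hence the $t_i$ form a regular sequence on $S[t_1,\dots,t_k]/(Q_q)$, with quotient $A$. Since $A$ is a Cohen--Macaulay domain, so is this graded ring.

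$(2)$ Since $H^1(\cI_X(j))=0$, multiplication by $t$ maps $H^1(\cI_W(j-1))$ onto $H^1(\cI_W(j))$ for all $j$. These groups vanish for $j<0$, hence for all $j$. Therefore $I_W/tI_W=I$. So each $q\in E$ has a unique lift $q+tv(q)+t^2c(q)$ in $I_W$, and these lifts generate $I_W$.

For $\rho=\sum q_i\otimes\ell_i\in R$, the corresponding combination of lifts is $t\big(\sum\ell_iv(q_i)+tc(\rho)\big)$. Hence $\sum\ell_iv(q_i)+tc(\rho)\in I_W$. This shows that $\partial_v\rho\in E$ and, by uniqueness of lifts, that $v(\partial_v\rho)=c(\rho)$. Thus $v\in H^0(N_X(-1))$, $c=c_v$ and $W=W(v)$.
\end{proof}

Let $C\subset X$ be the smooth irreducible curve cut out by general linear forms $s_1,\dots,s_{n-1}$. They form a regular sequence on $A$, so the minimal resolution of $A$ restricts to that of $C$. Thus $C$ is again as in Set-up~\ref{setup}, and restriction identifies the spaces $E$, $R$, $R'$ of $X$ with those of $C$. A cocycle on $X$ restricts to a cocycle on $C$. The restriction of $\sigma^v$ is the obstruction of the restriction of $v$.

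\begin{lemma}\label{lem:section}
A cocycle on $X$ whose restriction to $C$ is constant is itself constant.
\end{lemma}

\begin{proof}
After subtracting a constant cocycle we may assume that $\sigma(R)\subset\langle s_1,\dots,s_{n-1}\rangle$. Let $\sum\rho_k\otimes m_k\in R'$. The value of the quadric $\sum m_k\sigma(\rho_k)$ at $x\in X$ is $\sigma_x\big(\sum m_k(x)\rho_k(x)\big)=0$, so this quadric lies in $E$. It vanishes on the linear span of $C$, and is therefore zero. We conclude by Lemma~\ref{lem:ext}$(2)$.
\end{proof}

Finally we recall a theorem of Han and Kwak. A variety has \emph{property $N_{2,p}$} if its homogeneous ideal is generated by quadrics and the first $p-1$ modules of syzygies of these quadrics are generated by linear syzygies.

\begin{theorem}(\cite[Theorem~3.1 and Corollary~3.4]{HK12})\label{thm:HK}
If a nondegenerate projective variety has property $N_{2,p}$ with $p\ge2$, then its image under projection from any of its smooth points has property $N_{2,p-1}$.
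\end{theorem}

\section{Extendability of varieties with linear syzygies}\label{sec:main}

\subsection{Set-up and notation}\label{subsec:setup}

In this section $X$ is as in Set-up~\ref{setup} and $C\subset\PP^r$ is a general curve section. Since the codimension is at least $3$, we have $r\ge4$. Outside the statement and proof of Theorem~\ref{thm:main}, the symbols $V$, $S$, $I$, $A$ and $F_x$ refer to $C$. For distinct $x,y\in C$ we put $F_{xy}=F_x\cap F_y$. This is the space of quadrics containing the image $C_{xy}\subset\PP^{r-2}$ of $C$ under projection from the line through $x$ and $y$.

\begin{lemma}\label{lem:proj}
Let $x,y,z\in C$ be distinct.
\begin{enumerate}
\item The projection embeds $C$ as a curve $C_{xy}$ of degree $\deg C-2$, with hyperplane class $H-x-y$. The ideal of $C_{xy}$ is generated by $F_{xy}$.
\item The codimensions of $F_x$, $F_{xy}$ and $F_{xy}\cap F_z$ in $E$ are $r-1$, $2r-3$ and $3r-6$.
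\item A general member of $F_{xy}$ is a smooth quadric in $\PP^{r-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A smooth irreducible curve which is cut out by quadrics and is not a line meets every line in length at most $2$. Projection from one of its points therefore embeds it and lowers the degree by one. Applying this and Theorem~\ref{thm:HK} twice gives $(1)$.

The spaces $E/F_x$, $F_x/F_{xy}$ and $F_{xy}/(F_{xy}\cap F_z)$ are thus conormal spaces of smooth curves in $\PP^r$, $\PP^{r-1}$ and $\PP^{r-2}$. This gives $(2)$.

By Bertini's theorem a general member of $F_{xy}$ is smooth away from $C_{xy}$. Being singular at a given point of $C_{xy}$ imposes $r-3$ conditions, which proves $(3)$ for $r\ge5$. If $r=4$, then $C_{xy}$ is a smooth conic and $(3)$ is clear.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
Let $X$ be as in Set-up~\ref{setup}, and assume condition {\rm(A)} or {\rm(B)} of Theorem~\ref{thm:main intro}.
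\begin{enumerate}
\item The cocycle $\sigma^v$ is constant for every $v\in H^0(N_X(-1))$.
\item In case {\rm(A)}, $T^2_j=0$ for all $j\le-2$.
\item $X$ is precisely $\alpha(X)$-extendable. If $\alpha(X)>0$, it has an arithmetically Cohen--Macaulay $\alpha(X)$-extension $W$ with the following property: up to a projectivity fixing $\PP^M$ pointwise, every $1$-extension of $X$ is the section of $W$ by a $\PP^{M+1}$ containing $\PP^M$.
\end{enumerate}
\end{theorem}

The proof rests on the following proposition, which is proved in \S\ref{subsec:proof}.

\begin{proposition}\label{prop:key}
Let $\theta$ be a line bundle on $C$ with $2\theta=K_C+H$, and let $\sigma$ be a cocycle on $C$. Assume one of the following.
\begin{itemize}
\item[(i)] $\theta=\OO_C(j)$ for some $j$.
\item[(ii)] $\sigma=\sigma^v$, and $\theta$ extends to a line bundle $\tilde\theta$ on the ribbon $\Ct$ of $v$ such that $H^0(\tilde\theta)\to H^0(\theta)$ is surjective.
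\end{itemize}
Then $\sigma$ is constant.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By adjunction, $K_C+H$ is the restriction of $K_X+nH$.

\emph{Proof of $(1)$ and $(2)$ in case {\rm(A)}.} Apply Proposition~\ref{prop:key}(i) with $j=(n+a)/2$. Every cocycle on $C$ is constant, hence so is every cocycle on $X$ by Lemma~\ref{lem:section}. Now use Lemmas~\ref{lem:T2} and \ref{lem:sigmav}.

\emph{Proof of $(1)$ in case {\rm(B)}.} Let $\Xt$ be the ribbon of $v$. By \eqref{eq:ribbon}, the obstruction to extending line bundles from $X$ to $\Xt$ is a group homomorphism $\Pic X\to H^2(\OO_X(-1))$. It vanishes on $H$. It also vanishes on $K_X+H$, which is the restriction of the dualizing sheaf of the local complete intersection $\Xt$. So it vanishes on $2\Theta$. As the target is a complex vector space, $\Theta$ extends to a line bundle $\widetilde\Theta$ on $\Xt$.

Put $\theta=\Theta|_C$. The map $H^0(\widetilde\Theta)\to H^0(\Theta)$ is surjective because $H^1(\Theta(-1))=0$. The map $H^0(\Theta)\to H^0(\theta)$ is surjective by the Koszul complex of $s_1,\dots,s_{n-1}$, because $H^i(\Theta(-i))=0$ for $0<i<n$. The forms $s_i$ cut out on $\Xt$ the ribbon $\Ct$ of the restriction of $v$. Hence $\tilde\theta=\widetilde\Theta|_{\Ct}$ satisfies (ii). By Proposition~\ref{prop:key} and Lemma~\ref{lem:section}, $\sigma^v$ is constant.

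\emph{Proof of $(3)$.} Put $\alpha=\alpha(X)$. By Lemma~\ref{lem:ext}$(1)$ and Theorem~\ref{thm:ZL}, $X$ is not $(\alpha+1)$-extendable. For $u\in V^\vee$ define $v_u\in H^0(N_X(-1))$ by $v_u(q)=\beta_q(u,\cdot)$. The map $u\mapsto v_u$ is injective because $X$ is not a cone, so its image has codimension $\alpha$.

Suppose $\alpha>0$. Let $v_1,\dots,v_\alpha$ be a basis of a complement of this image, and let $W=W(v_1,\dots,v_\alpha)$ be the variety of Lemma~\ref{lem:integrate}$(1)$. If $(u,t_1,\dots,t_\alpha)$ were a vertex of $W$, all the quadrics $Q_q$ would be singular there. Differentiating along $V^\vee$ gives $v_u+\sum t_iv_i=0$, which forces $u=0$ and $t_i=0$. So $W$ is not a cone, and it is an $\alpha$-extension.

By Lemma~\ref{lem:integrate}$(2)$, any $1$-extension is some $W(v)$. The substitution $(x,t)\mapsto(x+tu,t)$ replaces $v$ by $v+v_u$. We may therefore assume that $v$ lies in the span of the $v_i$, and $v\ne0$ because $W(0)$ is a cone. Then $W(v)$ is a linear section of $W$.
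\end{proof}

\begin{remark}\label{rem:Wahl}
Let $\mathcal F\subset E\otimes\OO_X$ be the bundle with fibres $F_x$. The sheaf associated to $Z/Z_0$ is $\mathcal F(-2)$. From the exact sequence $0\to N_X\to E^\vee\otimes\OO_X(2)\to\mathcal F^\vee(2)\to0$ we get
\begin{equation}\label{eq:T2}
T^2_{-j}=\ker\big(H^1(N_X(-j))\to E^\vee\otimes H^1(\OO_X(2-j))\big).
\end{equation}
If $n\ge2$, this is $H^1(N_X(-j))$. If $X=C$ is a curve with $K_C=aH$, it is dual to the cokernel of $I_{a+j}\to H^0(N_C^\vee(a+j))$, which is $H^1(\cI_C^2(a+j))$, as in \cite{Wah97}.
\end{remark}

\subsection{Proof of Proposition~\ref{prop:key}}\label{subsec:proof}

We carry out steps $(2)$, $(3)$ and $(4)$ of \S\ref{subsec:idea} in turn.

\subsubsection{Reduction to two points}

\begin{lemma}\label{lem:glue}
Let $\sigma$ be a cocycle on $C$. If $\sigma_x$ and $\sigma_y$ agree on $F_{xy}$ for all distinct $x,y\in C$, then $\sigma$ is constant.
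\end{lemma}

\begin{proof}
Let $G_x\subset E^\vee$ be the annihilator of $F_x$, and put
\[
P_x=\{c\in E^\vee: c|_{F_x}=\sigma_x\},
\]
a translate of $G_x$. For $w\in V^\vee$ let $b_{xw}\in E^\vee$ be the form $q\mapsto\beta_q(x,w)$. The map $w\mapsto b_{xw}$ identifies $V^\vee/T_x$ with $G_x$, where $T_x$ is the two dimensional subspace above the tangent line at $x$.

Let $y\in C$, $y\neq x$. By Lemma~\ref{lem:proj}$(2)$, $G_x\cap G_y$ has dimension one. It is spanned by $b_{xy}=b_{yx}$, which is nonzero because $y\notin T_x$. The hypothesis says that $P_x\cap P_y$ contains a point $c_{xy}$. Thus $P_x\cap P_y$ is an affine line with direction $b_{xy}$. We fix $x$ and denote this line by $L_y$.

We claim that $L_y$ and $L_z$ meet whenever $y,z\in C$ are independent modulo $T_x$. By Lemma~\ref{lem:proj}$(2)$, the kernel of the sum map $G_x\oplus G_y\oplus G_z\to E^\vee$ has dimension $3$. It is therefore spanned by the independent vectors
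\[
(b_{xy},-b_{xy},0),\qquad(b_{xz},0,-b_{xz}),\qquad(0,b_{yz},-b_{yz}).
\]
The kernel contains $(c_{xy}-c_{xz},\,c_{yz}-c_{xy},\,c_{xz}-c_{yz})$. Hence $c_{xy}-c_{xz}\in\langle b_{xy},b_{xz}\rangle$, which proves the claim.

Fix such $y$ and $z$, and let $c$ be the common point of $L_y$ and $L_z$. Since $r\ge4$, a general $w\in C$ lies outside the span of $T_x$, $y$ and $z$. Then $L_w$ is not parallel to the plane containing $L_y$ and $L_z$, so it meets this plane at most once. As it meets both lines, it passes through $c$. Thus $c\in P_w$, that is, $\sigma(\rho)(w)=c(\rho)(w)$ for all $\rho\in R$. Since $w$ is general and $C$ is nondegenerate, $\sigma(\rho)=c(\rho)$.
\end{proof}

\subsubsection{The spinor bundle of the generic quadric singular at two points}

Fix distinct points $x,y\in C$ and a line bundle $\theta$ with $2\theta=K_C+H$. The existence of $\theta$ shows that $\deg C$ is even. Hence so is $\deg C_{xy}$.

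Let $U\subset V$ be the space of linear forms vanishing at $x$ and $y$, and put $m=\dim U=r-1$. Then $F_{xy}\subset\Sym^2U$. Let $\KK=\CC(F_{xy})$ be the function field of the vector space $F_{xy}$, and let $q\in F_{xy}\otimes\KK$ be its generic element. By Lemma~\ref{lem:proj}$(3)$, $q$ is a nondegenerate quadratic form on $U^\vee\otimes\KK$. Its Clifford algebra $\Cl$ is a $\ZZ/2$-graded $\KK$-algebra of dimension $2^m$. In the rest of this section, sheaves live on $C_\KK$ or $\Ct_\KK$ and dimensions are taken over $\KK$.

Let $d\in U\otimes U^\vee\subset V\otimes\Cl$ be the identity tensor, viewed as a linear form with values in $\Cl$. Its value at $w\in V^\vee$ is the image $\bar w$ of $w$ in $U^\vee$. We have
\begin{equation}\label{eq:d}
d^2=q,\qquad d(x)=d(y)=0 .
\end{equation}
Letting $d$ act by left multiplication, we define
\[
\cS=\ker\big(d\colon\OO_C\otimes\Cl\to\OO_C(1)\otimes\Cl\big),\qquad\cE=\cS\otimes\theta .
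\]
Thus $H^0(\cE)=\{\xi\in H^0(\theta)\otimes\Cl: d\xi=0\}$. Since $d$ is odd and commutes with right multiplication, $\cE$ is a sheaf of $\ZZ/2$-graded right $\Cl$-modules.

\begin{lemma}\label{lem:dual}
The sheaf $\cS$ is a subbundle of $\OO_C\otimes\Cl$ of rank $2^{m-1}$, and
\[
\cE^\vee\otimes K_C\cong\cE(-x-y).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:proj}$(1)$, $d$ comes from a nowhere vanishing section $e$ of $\OO_C(H-x-y)\otimes U^\vee$. We have $\cS=\ker e$ and $e^2=0$. Since $q$ is nondegenerate, there is locally a vector $e'$ with $ee'+e'e=1$. So the kernel and the image of $e$ coincide in every fibre. Hence $\cS$ is a subbundle of rank $2^{m-1}$, and $e$ induces an isomorphism
\[
(\OO_C\otimes\Cl)/\cS\cong\cS(H-x-y).
\]

Let $f\mapsto f^*$ be the anti-automorphism of $\Cl$ which fixes $U^\vee$. Let $\langle f,g\rangle$ be the trace of left multiplication by $f^*g$. In the monomial basis attached to an orthogonal basis of $U^\vee\otimes\KK$, this form is diagonal with nonzero entries, so it is nondegenerate. It satisfies $\langle ef,g\rangle=\langle f,eg\rangle$. The orthogonal of the image of $e$ is therefore the kernel of $e$, that is, $\cS^\perp=\cS$. It follows that $\cS^\vee\cong\cS(H-x-y)$. Now use $K_C+H-\theta=\theta$.
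\end{proof}

\begin{proposition}\label{prop:linked}
A section of $\cE$ vanishes at $x$ if and only if it vanishes at $y$. Some section of $\cE$ does not vanish at $x$.
\end{proposition}

\begin{proof}
Put $\Lambda=H^0(\cE)/H^0(\cE(-x-y))$. Let $\Lambda'$ and $\Lambda''$ be the images of $H^0(\cE(-x))$ and $H^0(\cE(-y))$ in $\Lambda$. They are graded right $\Cl$-modules, and $\Lambda'\cap\Lambda''=0$.

By Lemma~\ref{lem:dual} and Serre duality, $\chi(\cE)=-\chi(\cE(-x-y))=-\chi(\cE)+2^m$. So $\chi(\cE)=2^{m-1}$, and
\[
\dim\Lambda=h^0(\cE)-h^1(\cE)=2^{m-1}.
\]
Moreover $\chi(\cE(-x))=0$, and $\cE(-y)$ is Serre dual to $\cE(-x)$. Hence
\[
h^0(\cE(-x))=h^1(\cE(-x))=h^0(\cE(-y)).
\]
Thus $\dim\Lambda'=\dim\Lambda''\le2^{m-2}$.

On the other hand, the zero set of $F_{xy}$ in $\PP^{m-1}$ is the irreducible curve $C_{xy}$, whose degree is even. By Theorem~\ref{thm:clifford}, the dimensions of $\Lambda'$ and $\Lambda''$ are divisible by $2^{m-1}$. So $\Lambda'=\Lambda''=0$, which is the first assertion. The second follows because $\Lambda\ne0$.
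\end{proof}

\subsubsection{The action of a cocycle on sections of the spinor bundle}

We extend $\sigma_x$, $\sigma_y$ and $v$ linearly over $\KK$.

\begin{lemma}\label{lem:opA}
Assume {\rm(i)} of Proposition~\ref{prop:key}. For every $\xi\in H^0(\cE)$ there is $\xi'\in H^0(\cE)$ with
\begin{equation}\label{eq:eigen}
\xi'(x)=\sigma_x(q)\,\xi(x),\qquad\xi'(y)=\sigma_y(q)\,\xi(y).
\end{equation}
\end{lemma}

\begin{proof}
By projective normality, $\xi$ lifts to $\hat\xi\in S_j\otimes\Cl$. Since $d\hat\xi$ vanishes on $C$, we can write $d\hat\xi=\sum q_i\xi_i$ with $q_i\in E$ and $\xi_i\in S_{j-1}\otimes\Cl$. Multiplying on the left by $d$ gives $q\hat\xi=\sum q_i\,d\xi_i$. Thus
\[
\rho:=q\otimes\hat\xi-\sum q_i\otimes d\xi_i\ \in\ E\otimes S_j\otimes\Cl
\]
is a syzygy with coefficients in $\Cl$. Write $\rho=\sum\rho_k\mu_k$ with $\rho_k\in R$ and $\mu_k\in S_{j-1}\otimes\Cl$. Let $\xi'$ be the restriction to $C$ of $\sum\sigma(\rho_k)\mu_k\in S_j\otimes\Cl$.

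For every complex point $z$ of $C$ we have $\rho(z)\in F_z\otimes\Cl$ and
\[
\xi'(z)=(\sigma_z\otimes1)(\rho(z)).
\]
Left multiplication by $d(z)$ kills $\rho(z)$, because $d(z)\xi(z)=0$ and $d(z)^2=q(z)=0$. So it kills $\xi'(z)$, and $\xi'\in H^0(\cE)$. For $z=x$ or $z=y$, \eqref{eq:d} gives $\rho(z)=q\otimes\xi(z)$. This proves \eqref{eq:eigen}.
\end{proof}

\begin{lemma}\label{lem:opB}
Assume {\rm(ii)} of Proposition~\ref{prop:key}. For every $\xi\in H^0(\cE)$ there is $\xi'\in H^0(\cE)$ satisfying \eqref{eq:eigen}.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sigmav}, the linear form $v(q)$ vanishes at $x$ and $y$. Since $q$ is nondegenerate on $U^\vee\otimes\KK$, we have $v(q)=\beta_q(\cdot,u)$ for some $u\in U^\vee\otimes\KK$. Put $\tilde d=d+tu$. On the ribbon $\Ct$,
\[
\tilde d^{\,2}=q+tv(q)+t^2q(u)=0 .
\]
Lift $\xi$ to $\tilde\xi\in H^0(\tilde\theta)\otimes\Cl$. The section $\tilde d\tilde\xi$ vanishes on $C$. By \eqref{eq:ribbon} there is $\eta\in H^0(\theta)\otimes\Cl$ with
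\begin{equation}\label{eq:eta}
\tilde d\tilde\xi=t\eta .
\end{equation}
Multiplying by $\tilde d$ gives $t\,d\eta=0$. So $d\eta=0$ and $\eta\in H^0(\cE)$.

Let $p$ be $x$ or $y$. By \eqref{eq:eps}, $(p-\varepsilon\tau_p,\,t=\varepsilon)$ is a $\CC[\varepsilon]/(\varepsilon^2)$-point of the cone over $\Ct$. Since $d(p)=0$, the value of $\tilde d$ at this point is $\varepsilon(u-\bar\tau_p)$. Pulling back \eqref{eq:eta} to it, we obtain
\[
\eta(p)=(u-\bar\tau_p)\,\xi(p).
\]
Repeat the construction with $\eta$ in place of $\xi$. This gives $\zeta\in H^0(\cE)$ with $\zeta(p)=(u-\bar\tau_p)^2\xi(p)$ for $p=x,y$. By Lemma~\ref{lem:sigmav},
\[
(u-\bar\tau_p)^2=q(u)-v(q)(\tau_p)+q(\tau_p)=q(u)-\sigma^v_p(q).
\]
Hence $\xi'=q(u)\xi-\zeta$ satisfies \eqref{eq:eigen}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $x,y\in C$ be distinct. By Proposition~\ref{prop:linked} there is $\xi\in H^0(\cE)$ with $\xi(x)\ne0$. Let $\xi'$ be given by Lemma~\ref{lem:opA} or Lemma~\ref{lem:opB}. The section $\xi'-\sigma_y(q)\xi$ vanishes at $y$, hence at $x$ by Proposition~\ref{prop:linked}. Its value at $x$ is $(\sigma_x(q)-\sigma_y(q))\xi(x)$. So $\sigma_x(q)=\sigma_y(q)$ in $\KK$. Since $q$ is the generic element of $F_{xy}$, the forms $\sigma_x$ and $\sigma_y$ agree on $F_{xy}$. Lemma~\ref{lem:glue} completes the proof.
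\end{proof}

\section{Calabi--Yau manifolds and Fano manifolds of odd dimension}\label{sec:appl}

\subsection{Extendability of Calabi--Yau manifolds}

By a Calabi--Yau manifold we mean a smooth projective variety $X$ with $K_X\cong\OO_X$ and $H^i(\OO_X)=0$ for $0<i<\dim X$.

\begin{theorem}\label{thm:CY}
Let $X\subset\PP^M$ be a Calabi--Yau manifold of dimension $n\ge3$ with property $N_3$. Assume that $n$ is even or that $H$ is divisible by $2$ in $\Pic X$.
\begin{enumerate}
\item $X$ is $k$-extendable if and only if $h^1(T_X(-1))\ge k$. In that case it has a normal arithmetically Gorenstein $k$-extension $W$ with $K_W=\OO_W(-k)$.
\item If $n$ is even, then $H^2(T_X(-j))=0$ for all $j\ge2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By projective normality and Kodaira vanishing, $X$ is arithmetically Gorenstein. In codimension at most $2$ it would be a complete intersection. By $N_3$ it would then be a quadric, which is not Calabi--Yau. So $X$ is as in Set-up~\ref{setup}. If $n$ is even, (A) holds. If $H=2D$, take $\Theta=nD$. Then $H^i(\Theta(-i))=H^i((n-2i)D)=0$ for $0<i<n$, so (B) holds.

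$(1)$ The Euler sequence gives $H^0(T_{\PP^M}|_X(-1))=V^\vee$ and $H^1(T_{\PP^M}|_X(-1))=0$. Since $V^\vee$ injects into $H^0(N_X(-1))$, the normal sequence gives $\alpha(X)=h^1(T_X(-1))$. If $k>\alpha(X)$, then $X$ is not $k$-extendable by the theorem of Zak and L'vovsky, which excludes every such $k$ when $H^0(N_X(-2))=0$ (see \cite[Theorem~1.3]{Lop23}).

If $k\le\alpha(X)$, take $W=W(v_1,\dots,v_k)$ in the notation of the proof of Theorem~\ref{thm:main}$(3)$. The argument given there shows that $W$ is not a cone. Its coordinate ring has a regular sequence of $k$ linear forms with quotient $A$. So $W$ is arithmetically Gorenstein with $K_W=\OO_W(-k)$, and it is smooth along $X$. Its singular locus misses $\PP^M$ and therefore has dimension less than $k$. Being Cohen--Macaulay, $W$ is normal.

$(2)$ By Theorem~\ref{thm:main}$(2)$ and \eqref{eq:T2}, $H^1(N_X(-j))=0$ for $j\ge2$. Since $n\ge4$, the Euler sequence gives $H^2(T_{\PP^M}|_X(-j))=0$. The claim follows from the normal sequence.
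\end{proof}

\begin{remark}
The same argument applies to a canonically embedded $X$ of odd dimension $n\ge3$ as in Set-up~\ref{setup}. Such an $X$ is a hyperplane section of a normal variety with trivial canonical sheaf, other than a cone, if and only if $H^1(T_X(-K_X))\ne0$. This is a higher dimensional counterpart of \cite[Corollary~1.4]{ABS17}; compare \cite{Wah02}.
\end{remark}

\subsection{The Hilbert scheme at the cone}

If $X$ satisfies the hypotheses of Theorem~\ref{thm:main}, the varieties $W(v)$ all have the same Hilbert function. So $v\mapsto W(v)$ is a morphism from the vector space $H^0(N_X(-1))$ to the Hilbert scheme of $\PP^{M+1}$. By Lemma~\ref{lem:integrate}$(2)$, it is a bijection onto the set of varieties of dimension $n+1$ with $W\cap\PP^M=X$. This set is therefore irreducible of dimension $M+1+\alpha(X)$, and it contains the cone $W(0)$.

\begin{corollary}\label{cor:cone}
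Let $\cH$ be a generically reduced component of the Hilbert scheme of $\PP^M$ whose general member $X$ satisfies the hypotheses of Theorem~\ref{thm:main}. Then the Hilbert scheme of $\PP^{M+1}$ is smooth of dimension $\dim\cH+M+1+\alpha(X)$ at the cone over a general $X$.
\end{corollary}

\begin{proof}
Choose a dense open subset $\cH^\circ\subset\cH$ of smooth points of the Hilbert scheme on which the hypotheses hold and $\alpha$ is constant. Let $\cU$ be the open set of varieties $W\subset\PP^{M+1}$, not contained in $\PP^M$, with $W\cap\PP^M\in\cH^\circ$. All fibres of $\cU\to\cH^\circ$ are irreducible of dimension $M+1+\alpha$. So the general fibre, and with it the cone over a general $X$, lies on a component of $\cU$ of dimension $\dim\cH+M+1+\alpha$.

The tangent space at the cone is
\[
\Hom_S(I,A[t])_0=\bigoplus_{j\ge0}H^0(N_X(-j)).
\]
By Lemma~\ref{lem:ext}$(1)$ only $j=0$ and $j=1$ contribute, so it has the same dimension.
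\end{proof}

\subsection{Irreducibility of families of Fano manifolds}

\begin{definition}\label{def:V}
Let $n\ge4$ be even. Let $\cV$ be the open subset of the Hilbert scheme of $\PP^{M+1}$ consisting of anticanonically embedded Fano manifolds $Y$ of dimension $n+1$ with property $N_3$ and $h^{1,n-1}(Y)=0$. For an irreducible component $\cH$ of the Hilbert scheme of $\PP^M$, let $\cV_\cH\subset\cV$ be the locus of those $Y$ which have a smooth hyperplane section projectively equivalent to a member of $\cH$.
\end{definition}

\begin{theorem}\label{thm:fano}
The locus $\cV_\cH$ is empty or irreducible.
\end{theorem}

\begin{proof}
Let $\cU\subset\cV$ be the open set of those $Y$ that are transverse to $\PP^M$. Let $\pi$ be the morphism $Y\mapsto X=Y\cap\PP^M$ from $\cU$ to the Hilbert scheme of $\PP^M$.

For $Y\in\cU$, the Euler sequence and Kodaira vanishing give
\[
H^1(T_{\PP^{M+1}}|_Y)=H^1(T_{\PP^{M+1}}|_Y(-1))=0 .
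\]
We have $T_Y(-1)=\Omega_Y^n$. Hence $H^2(T_Y)=0$ by Nakano vanishing, and $h^2(T_Y(-1))=h^{1,n-1}(Y)=0$ by Serre duality. The normal sequence now gives $H^1(N_Y)=H^1(N_Y(-1))=0$. So $\cU$ is smooth, and the differential $H^0(N_Y)\to H^0(N_X)$ of $\pi$ is surjective. It follows that the Hilbert scheme of $\PP^M$ is smooth along $\pi(\cU)$ and that $\pi$ is smooth. In particular $\pi^{-1}(\cH)\to\cH$ is an open map.

Each $Y\in\cU$ is arithmetically Gorenstein. So $X=\pi(Y)$ is a Calabi--Yau manifold of even dimension with property $N_3$, and Theorem~\ref{thm:main} applies to it. The fibre $\pi^{-1}(X)$ is then an open subset of the irreducible family $\{W(v)\}$.

If $\pi^{-1}(\cH)$ is nonempty, it thus has an open map with irreducible fibres onto an open subset of $\cH$, and so it is irreducible. Finally, $\cV_\cH$ is the image of $PGL_{M+2}\times\pi^{-1}(\cH)$ under the action map.
\end{proof}

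\appendix
\section{The Clifford algebra of the generic quadric through a curve}\label{app}

We prove here the result used in Proposition~\ref{prop:linked}. This appendix is independent of the rest of the article.

\begin{setup}\label{setup:clifford}
Let $U$ be a complex vector space of dimension $m\ge3$, and let $\PP=\operatorname{Proj}\Sym U\cong\PP^{m-1}$. Let $F\subset\Sym^2U$ be a subspace whose common zero set, with its reduced structure, is an irreducible curve $\Gamma\subset\PP$. Put $\KK=\CC(F)$. Let $q\in F\otimes\KK$ be the generic element and $\Cl$ the Clifford algebra of $(U^\vee\otimes\KK,q)$.
\end{setup}

\begin{theorem}\label{thm:clifford}
In Set-up~\ref{setup:clifford}, assume that $\deg\Gamma$ is even. Then $2^{m-1}$ divides $\dim_\KK\Sigma$ for every finite dimensional $\ZZ/2$-graded left or right $\Cl$-module $\Sigma$.
\end{theorem}

\begin{proof}
We write $G_0$ for the Grothendieck group of coherent sheaves. We use the localization sequence for $G_0$, its invariance under pull-back to a vector bundle, and its value on projective space (see \cite[\S\S7--8]{Qui73}).

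The group $G_0(\PP_\KK)$ is the ring $\ZZ[h]/(h^m)$, where $h=1-[\OO(-1)]$ is the class of a hyperplane. Define a ring homomorphism
\[
\nu\colon G_0(\PP_\KK)\to\ZZ/2^{m-1},\qquad h\mapsto2 .
\]
Then $\nu(\OO(i))=(-1)^i$. Let $Q\subset\PP_\KK$ be the quadric $q=0$.

\emph{Step 1: $G_0(Q)$ is generated by the sheaves $\OO_Q(i)$, the sheaf $\OO_{\Gamma_\KK}$, and the structure sheaves of the complex points of $\Gamma$.} Let $\cQ\subset\PP\times F$ be the universal quadric. It contains $\Gamma\times F$. The complement of $\Gamma\times F$ in $\cQ$ is the total space of a vector bundle over $\PP\setminus\Gamma$, namely the kernel of $F\otimes\OO\to\OO(2)$. So $G_0$ of this complement is generated by the sheaves $\OO(i)$. The group $G_0(\Gamma\times F)\cong G_0(\Gamma)$ is generated by $\OO_{\Gamma\times F}$ and the sheaves $\OO_{\{p\}\times F}$ with $p\in\Gamma(\CC)$. By the localization sequence, these sheaves and the $\OO_\cQ(i)$ generate $G_0(\cQ)$.

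Now $Q$ is the generic fibre of $\cQ\to F$. Restriction to $Q$ is exact, and every coherent sheaf on $Q$ extends to $\cQ$. So $G_0(\cQ)\to G_0(Q)$ is surjective, and the assertion follows.

\emph{Step 2: $\nu$ vanishes on every coherent sheaf on $Q$.} It is enough to check the generators of Step 1. We have $\nu(\OO_Q(i))=(-1)^i-(-1)^{i-2}=0$. The class of a rational point is $h^{m-1}$, which maps to $0$. The class of $\OO_{\Gamma_\KK}$ is $(\deg\Gamma)h^{m-2}$ plus a multiple of $h^{m-1}$. It maps to $0$ because $\deg\Gamma$ is even.

\emph{Step 3: conclusion.} The anti-automorphism of $\Cl$ fixing $U^\vee$ turns right modules into left modules, so let $\Sigma=\Sigma_0\oplus\Sigma_1$ be a left module. The identity tensor $d\in U\otimes U^\vee$ gives a map
\[
d\colon\Sigma_0\otimes_\KK\OO(-1)\to\Sigma_1\otimes_\KK\OO
\]
on $\PP_\KK$. Since $d^2=q\ne0$, this map is injective and its cokernel $\mathcal G$ is killed by $q$. So $\mathcal G$ is a sheaf on $Q$, and Step 2 gives
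\[
0=\nu(\mathcal G)=\dim\Sigma_1+\dim\Sigma_0\qquad\text{in }\ZZ/2^{m-1}.\qedhere
\]
\end{proof}

\end{document}
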